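\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent{\sl #1$^\circ$:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Global specifications]{Global Specifications and Conditional Probabilities for Uncountably Many $\sigma$-Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

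\begin{abstract}
A Gibbs measure is described by its conditional probabilities in finite volumes, chosen to be compatible at every boundary condition. One may ask whether such a choice can be made in the infinite volumes as well. We show that it cannot in general: there is a translation invariant interaction of finite range for Ising spins on $\ZZ^3$ whose specification has no global extension.

If only the measure is prescribed, the answer depends on set theory. We prove that any $\aleph_1$ countably generated $\sigma$-fields on a standard probability space carry compatible regular conditional probabilities, and that this may consistently fail for $\aleph_2$. The statement that every real random field on $\ZZ^d$ has a global specification is independent of ZFC. We also exhibit, in ZFC, a stationary continuous process with no translation covariant specification.
\end{abstract}

\maketitle

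\section{Introduction}

In the approach of Dobrushin, Lanford and Ruelle, a random field is described by a \emph{specification}. This is a family of kernels $\Gamma_V$ giving the distribution of the field in the volume $V$ as a function of the field outside, and satisfying
\[
\Gamma_V\Gamma_W=\Gamma_V\qquad(W\subseteq V).
\]
Conditional probabilities obey each of these identities almost surely, but a specification must obey them everywhere. On a lattice one usually admits only finite volumes, and the specification is then called \emph{local}. Goldstein \cite{Go1}, Preston \cite{Pr2} and Sokal \cite{So} showed that every lattice field with a standard Borel state space has a local specification. Sokal's theorem applies to abstract families of $\sigma$-fields under a countability condition, and Kuznetsov \cite{Ku} treated uncountable families which are approximated monotonically from a skeleton satisfying such a condition.

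The study of the global Markov property and of renormalized measures calls for kernels in \emph{all} volumes, finite or not; see \cite{Fo,FP,LN}. Such \emph{global} specifications have been constructed under Dobrushin's uniqueness condition by F\"ollmer \cite{Fo}, under a hereditary uniqueness condition by Fern\'andez and Maillard \cite{FM}, and for attractive models by Goldstein \cite{Go2} and Fern\'andez and Pfister \cite{FP}. Examples of von Weizs\"acker \cite{vW} and Israel \cite{Is} show that conditional probabilities in infinite volumes need not inherit the Markov property, but this does not prevent them from being chosen compatibly.

Two existence questions are left by this work, and to our knowledge neither has been answered. Does the local specification of a well-behaved interaction always extend to a global one? And does every random field have some global specification, so that the countability conditions above are superfluous? In the first question, compactness provides a candidate for each kernel separately, and the difficulty lies in fitting the candidates together. Our answer is negative.

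\begin{theorem}\label{gibbs}
There is a translation invariant interaction of finite range on $\{-1,1\}^{\ZZ^3}$ whose Gibbs specification is not the restriction of any global specification.
\end{theorem}

In the second question each kernel may be altered on a null set, and this changes the nature of the problem. The terms used below are defined in Section \ref{defs}.

\begin{theorem}\label{indep}
Each of the following statements is independent of ZFC, provided that ZFC is consistent.
\begin{itemize}
\item[(i)] Every probability measure on $\RR^{\ZZ^d}$ has a global specification. Here $d\geq1$ is fixed.
\item[(ii)] Every probability measure on $C(\RR)$ has a partial specification indexed by the bounded open sets.
\item[(iii)] Every probability measure on a standard Borel space has a compatible family of regular conditional probabilities indexed by all countably generated sub-$\sigma$-fields.
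\end{itemize}
All three hold under the continuum hypothesis, and all three fail if $\non(\cN)<\cov(\cN)$.
\end{theorem}

Here $\non(\cN)$ is the least size of a set of reals which is not Lebesgue null, and $\cov(\cN)$ is the least number of null sets covering an interval. In the random real model, $\non(\cN)=\aleph_1$ and $\cov(\cN)=2^{\aleph_0}=\aleph_2$; see \cite{BJ}.

Both halves of Theorem \ref{indep} rest on results of ZFC. On the positive side, countability may be replaced by cardinality $\aleph_1$. On the negative side, our counterexamples are explicit stationary processes. One has no global specification depending measurably on the volume, and the other has no specification commuting with translations.

\section{Specifications and compatible families}\label{defs}

Let $(X,\cF)$ be a standard Borel space and $\cB$ a sub-$\sigma$-field of $\cF$. A \emph{$\cB$-kernel} is a function $\pi(x,A)$ which is $\cB$-measurable in $x$ and a measure of mass at most one in $A\in\cF$. We write $\pi(x)$ for this measure, and put
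\[
\nu\pi=\int\pi(x)\,\nu(dx),\qquad(\pi\pi')(x)=\pi(x)\pi'.
\]
We say that $\pi$ \emph{conditions} a probability measure $\nu$ if
\begin{equation}\label{cond}
\nu(A\cap B)=\int_B\pi(x,A)\,\nu(dx)\qquad(A\in\cF,\ B\in\cB).
\end{equation}
The kernel is \emph{proper at $x$} if $\pi(x,A\cap B)=1_B(x)\pi(x,A)$ for all such $A$ and $B$, and \emph{proper} if this holds at every $x$. A proper kernel conditions $\nu$ exactly when $\nu\pi=\nu$. If $\cB$ is countably generated and $\pi$ conditions $\nu$, then $\pi$ is proper at $\nu$-almost every point.

\begin{definition}
Let $\fL$ be a set of sub-$\sigma$-fields, and let $\pi_\cB$ be a $\cB$-kernel for each $\cB\in\fL$. The family is \emph{compatible} if $\pi_\cB\pi_\cC=\pi_\cB$ whenever $\cB\subseteq\cC$. It is a family \emph{for $\mu$} if each kernel conditions $\mu$.

A compatible family of proper kernels is a \emph{specification} if every $\pi_\cB(x)$ has mass one, and a \emph{partial specification} if every $\pi_\cB(x)$ has mass one or zero.
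\end{definition}

Partial specifications, in which some boundary conditions are excluded, are the ones used by Preston \cite{Pr1}.

When $X$ is a space of functions on a set $S$, we let $\cF_J$ be the $\sigma$-field generated by the coordinates in $J\subseteq S$. The kernel belonging to a volume $V$ is an $\cF_{S\setminus V}$-kernel. For $X=E^S$ with $S$ countable, a specification is \emph{local} if it is indexed by the finite volumes, and \emph{global} if it is indexed by all volumes. If $E$ is finite, an interaction of finite range defines its local \emph{Gibbs specification}: the probability of a configuration in $V$ is proportional to the product of the Boltzmann factors of the terms which meet $V$.

\begin{remark}\label{fill}\mbox{}

\step{1} A proper probability kernel exists only if $\cB$ is countably generated \cite{BD}. This explains the restriction in Theorem \ref{indep}(iii).

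\step{2} A partial specification for $\mu$ becomes a compatible family of probability kernels for $\mu$ when every value $0$ is replaced by $\mu$. Indeed, for $\cB\subseteq\cC$, neither $\mu$ nor $\pi_\cB(x)$ charges the set where $\pi_\cC$ vanishes.

\step{3} Let $*\in E$ and $E_0=E\setminus\{*\}$. A partial specification $(\pi_V)_{V\subseteq S}$ for $\mu$ on $E_0^S$ yields a global specification for $\mu$ on $E^S$. Put $\Gamma_V(x)=\pi_V(x)$ if $x$ has no $*$ outside $V$ and $\pi_V$ is nonzero at this boundary condition. Otherwise put $\Gamma_V(x)=\delta_y$, where $y$ equals $*$ on $V$ and $x$ elsewhere.

To check compatibility, let $W\subseteq V$. In the first case $\Gamma_W=\pi_W$ almost everywhere for $\Gamma_V(x)$. In the second case $\Gamma_W(y)=\delta_y$, because either $W=V$ or $y$ has a $*$ outside $W$.
\end{remark}

\section{An interaction with no global specification}

We first construct an inhomogeneous model. It consists of a stack of large Ising squares, each acting as one rigid spin, joined by link spins. When all links are frozen, the stack has two phases, and the links look the same in both. Releasing the even links destroys one phase, and releasing the odd links destroys the other. The mechanism is contained in the following lemma.

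\begin{lemma}\label{chain}
Let $(s_n)_{n\geq1}$ be random signs. Suppose that for each $n$ the conditional law of $(s_1,\dots,s_n)$ given $(s_j)_{j>n}$ is proportional to $\prod_{j\leq n}M_j(s_j,s_{j+1})$, where the $M_j$ are positive and
\[
M_j(+,+)=M_j(-,-)=1,\qquad M_j(+,-)\leq1,\qquad\sum_j jM_j(-,+)<\infty.
\]
If $M_j(+,-)=1$ for all $j$ of one parity, then almost surely $s_n=+$ for all large $n$.
\end{lemma}

\begin{proof}
Put $u_1=1$ and $u_{n+1}(s')=\sum_su_n(s)M_n(s,s')$. Given $(s_j)_{j>n}$, the law of $s_n$ is proportional to $u_n(s_n)M_n(s_n,s_{n+1})$. We have $u_{n+1}(+)\geq u_n(+)$ and $u_{n+1}(-)\leq u_n(-)+u_n(+)$, so $u_n(-)\leq nu_n(+)$ by induction.

Hence $(s_n,s_{n+1})=(-,+)$ has probability at most $nM_n(-,+)$. By the Borel--Cantelli lemma, the sequence is almost surely eventually constant. If $M_n(+,-)=1$ and $s_{n+1}=-$, the conditional probability that $s_n=+$ is at least $1/(n+1)$. These bounds have a divergent sum, so for each $N$ the event that $s_n=-$ for all $n\geq N$ is null.
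\end{proof}

We need some standard facts on the Ising model on $\ZZ^2$ at large inverse temperature $\beta$; see \cite{Ge}. The pure phases $\mu^\pm$ are translation invariant and tail trivial, hence mixing of all orders. Their magnetizations are $\pm m$, where $m<1$ and $m\to1$ as $\beta\to\infty$. Every Gibbs measure is a mixture of $\mu^+$ and $\mu^-$ \cite{Ai,Hi}. By symmetry, the measures on growing squares with free boundary condition therefore converge to $\frac12(\mu^++\mu^-)$.

For signs $\eta,s,t,s',u$, put $K(s,u)=(1+msu)/2$ and
\[
w_\eta(s,t,s')=\begin{cases}
1& s=s',\\
1+t/2& s=\eta,\ s'=-\eta,\\
1/2& s=-\eta,\ s'=\eta.
\end{cases}
\]
The matrix $K$ is invertible, so there is a unique function $W_\eta$ with
\begin{equation}\label{W}
\sum_{u,u'}K(s,u)\,W_\eta(u,t,u')\,K(s',u')=w_\eta(s,t,s').
\end{equation}
As $m\to1$ we have $W_\eta\to w_\eta$. Fix $\beta$ so large that $m\geq7/8$ and $0<W_\eta\leq2$.

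Choose disjoint sets $A_n\subseteq\ZZ^2$ with $|A_n|=n$ for $n\geq0$, and finite squares $Q_n\supseteq A_{n-1}\cup A_n$ for $n\geq1$. Define subsets of $\ZZ^3$ by
\[
B_n=Q_n\times\{2n\},\qquad T_n=(A_{n-1}\cup A_n)\times\{2n\},\qquad L_n=A_n\times\{2n+1\}.
\]
We call the sites of $T_n$ \emph{terminals} and those of $L_n$ \emph{links}. A link $z$ lies between the terminals $z^\pm=z\pm e_3$, and each terminal is adjacent to exactly one link.

Let $p_n$ be the law of the spins on $T_n$ in the Ising model on $B_n$ with free boundary condition, and put
\[
K_n(s,x)=\prod_{v\in T_n}K(s,x_v),\qquad p_n^0(x)=\tfrac12\bigl(K_n(+,x)+K_n(-,x)\bigr).
\]
First take the points of all the $A_n$ sufficiently far apart, and then take the squares sufficiently large. By the facts above, we can arrange in this way that
\begin{equation}\label{close}
|\log(p_n^0/p_n)|\leq2^{-n}.
\end{equation}

The model lives on $B\cup L_+\cup L_-$, where $B=\bigcup B_n$ and $L_\eta$ is the union of the $L_n$ with $(-1)^n=\eta$. Its Boltzmann factors are $\exp(\beta x_vx_{v'})$ for neighbours $v,v'$ in the same $B_n$, and $W_\eta(x_{z^-},x_z,x_{z^+})$ for $z\in L_\eta$. Let $\lambda_\eta$ be fair coin tossing on $L_\eta$, and consider the two disjoint events
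\[
C_\eta=\Bigl\{x:\ \eta\sum_{z\in L_n}x_{z^-}>0\text{ for all large }n\Bigr\}.
\]

\begin{lemma}\label{select}
Fix $\eta$. For $\lambda_{-\eta}$-almost every configuration $\tau$ on $L_{-\eta}$, the following holds. Let $\nu$ be a probability measure under which $x=\tau$ on $L_{-\eta}$, and which is invariant under the Gibbs kernels of all finite subsets of $B\cup L_\eta$. Then $\nu(C_\eta)=1$, and the marginal of $\nu$ on $L_\eta$ is equivalent to $\lambda_\eta$.
\end{lemma}

\begin{proof}
We take $\eta=+$. For the other case, reverse the spins on $B$ and interchange the parities.

For odd $j$ put $\varepsilon_j=\prod_{z\in L_j}(1+\tau_z/2)$. The $\lambda_-$-expectation of $\varepsilon_j^{1/2}$ is $\rho^j$, where $\rho=(\sqrt{3/2}+\sqrt{1/2})/2<1$. Thus $\sum(j\varepsilon_j)^{1/2}$, and with it $\sum j\varepsilon_j$, is finite for almost every $\tau$. Fix such a $\tau$.

\step{1} \emph{Hidden signs.} Let $\nu'$ be the marginal of $\nu$ on the terminals and links. Condition on the spins in $T_n\cup L_n$ for all $n>N$. Summing out the spins which are not terminals, we find that the remaining terminals and even links have a law proportional to
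\[
\prod_{n\leq N}\Bigl(p_n(x)\prod_{z\in L_n}W_{(-1)^n}(x_{z^-},x_z,x_{z^+})\Bigr).
\]
Multiply $\nu'$ by $\prod_np_n^0/p_n$ and normalize. By \eqref{close} this gives an equivalent measure $\nu^0$, for which the same formula holds with $p_n^0$ in place of $p_n$. It suffices to prove the two claims for $\nu^0$.

Adjoin signs $s_n$ which are independent given $x$, with $s_n=s$ having probability $K_n(s,x)/(2p_n^0(x))$. This replaces $p_n^0(x)$ by $K_n(s_n,x)$ in the formula. Apply it with $N=n+1$, and recall that each terminal is adjacent to one link. We find that, given $(s_j)_{j>n}$, the joint law of $s_1,\dots,s_n$ and of the triples $(x_{z^-},x_z,x_{z^+})$ for $z\in L_1\cup\dots\cup L_n$ is proportional to
\begin{equation}\label{triples}
\prod_{j\leq n}\prod_{z\in L_j}K(s_j,x_{z^-})\,W_{(-1)^j}(x_{z^-},x_z,x_{z^+})\,K(s_{j+1},x_{z^+}).
\end{equation}
Here $x_z=\tau_z$ is fixed when $j$ is odd.

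\step{2} \emph{The signs are eventually positive.} Sum \eqref{triples} over the triples, using \eqref{W}. Up to constant factors this leaves weights $M_j$ as in Lemma \ref{chain}, with
\[
\bigl(M_j(+,-),M_j(-,+)\bigr)=\begin{cases}(1,2^{-j})&j\text{ even},\\(2^{-j},\varepsilon_j)&j\text{ odd}.\end{cases}
\]
Hence almost surely $s_n=+$ for all large $n$.

\step{3} \emph{The spins.} Given the whole sequence $(s_n)$, the triples are independent, with laws proportional to the factors of \eqref{triples}. An even link $z\in L_n$ takes both values with positive probability, and it is a fair coin when $s_n=s_{n+1}$. The conditional law on $L_+$ is therefore equivalent to $\lambda_+$, and so is the unconditional law.

Since $W_\eta\leq2$ and $w_\eta\geq1/2$, the conditional probability that $x_{z^-}\neq s_n$ is at most $2(1-m)\leq1/4$ for each of the $n$ links $z\in L_n$. The probability that this happens for at least half of them is exponentially small in $n$. By the Borel--Cantelli lemma, $C_+$ holds almost surely.
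\end{proof}

\begin{proof}[Proof of Theorem \ref{gibbs}]
Up to translation, the model has four kinds of terms: two kinds of bonds and two kinds of links. Its formal Hamiltonian can thus be written as
\[
\sum_{(v,c)\in I}\Phi_c\bigl((x_{v+u})_{|u|\leq1}\bigr),\qquad I\subseteq\ZZ^3\times\{1,2,3,4\}.
\]
Let $\chi_c(x,z)$ be the indicator that the spins at $z+ce_2+je_1$, for $0\leq j\leq c+2$, read $-,+,\dots,+,-$. The interaction
\[
\sum_{z\in\ZZ^3}\sum_{c=1}^4\chi_c(x,z)\,\Phi_c\bigl((x_{z+10u})_{|u|\leq1}\bigr)
\]
is translation invariant and has finite range.

Place the inhomogeneous model on $10\ZZ^3$ by the map $v\mapsto10v$, keeping the names $B$, $L_\pm$ and $C_\pm$. Freeze all other sites as follows. Put $+$ at $10v+ce_2+je_1$ for $(v,c)\in I$ and $1\leq j\leq c+1$, and put $-$ everywhere else. A line in direction $e_1$ which meets $10\ZZ^3$ then contains no two adjacent plus signs, whatever the unfrozen spins are. So $\chi_c(x,z)=1$ exactly when $z=10v$ with $(v,c)\in I$. With this boundary condition, the Gibbs kernels of finite subsets of $B\cup L_+\cup L_-$ are those of the inhomogeneous model.

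Suppose that a global specification $\Gamma$ extends the Gibbs specification. For a configuration $(\tau_+,\tau_-)$ on the links, let $\varphi_\eta(\tau_+,\tau_-)$ be the probability of $C_\eta$ under $\Gamma_B$ at the resulting boundary condition. These are Borel functions with $\varphi_++\varphi_-\leq1$.

Let $\nu$ be the value of $\Gamma_{B\cup L_+}$ at the boundary condition given by $\tau_-$. For almost every $\tau_-$, Lemma \ref{select} applies to $\nu$. Since $\nu=\nu\Gamma_B$, we get $\int\varphi_+\,d\nu=\nu(C_+)=1$, and hence $\varphi_+(\cdot,\tau_-)=1$ almost everywhere for $\lambda_+$. By Fubini's theorem, $\varphi_+=1$ almost everywhere for $\lambda_+\otimes\lambda_-$. The volume $B\cup L_-$ gives the same conclusion for $\varphi_-$, a contradiction.
\end{proof}

\begin{remark}
Inhomogeneous chains and stacks of Ising planes go back to the counterexamples to the global Markov property in \cite{vW,Is}. Freezing spins in order to expose a hidden phase transition is a standard device in the theory of non-Gibbsian measures \cite{EFS}. What we add is a pair of volumes which force opposite phases on their intersection at the same boundary conditions.
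\end{remark}

\section{Hidden rotations}

The boundary conditions used above form a null set for every Gibbs measure. To obstruct all versions of the conditional probabilities, we need so many conflicts that they cannot be hidden in null sets. They will come from the Borel--Kolmogorov paradox: one fibre of two different maps may receive two different conditional measures.

Let $\TT=\RR/\ZZ$, and define $f\colon\TT\to[0,1]$ by
\[
f(t)=3t\quad(0\leq t\leq\tfrac13),\qquad f(t)=\tfrac32(1-t)\quad(\tfrac13\leq t\leq1).
\]
If $t$ is uniformly distributed, then so is $f(t)$. Given $f(t)=h$, the point $t$ equals $h/3$ with probability $1/3$, and $-2h/3$ with probability $2/3$.

\begin{definition}\label{hidden}
A probability measure $\mu$ \emph{hides a rotation} from the $\sigma$-fields $(\cB_p)_{0<p<1}$ if $\mu=\int_\TT P_\theta\,d\theta$ for a Borel family of pairwise singular probability measures such that
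\begin{itemize}
\item[(a)] for each $p$ there is a $\cB_p$-measurable function $H_p$ which, for every $\theta$, equals $f(\theta+p)$ almost surely under $P_\theta$;
\item[(b)] if $f(\theta+p)=f(\theta'+p)$ and $f(\theta+q)=f(\theta'+q)$, then $P_\theta$ and $P_{\theta'}$ are equivalent on $\cB_p\vee\cB_q$.
\end{itemize}
\end{definition}

\begin{proposition}\label{obstruct}
Suppose that $\mu$ hides a rotation from $(\cB_p)$, and that there is a compatible family for $\mu$ indexed by the $\sigma$-fields $\cB_p\vee\cB_q$. Write $\pi_p$ for the kernel of $\cB_p$. Then $\cov(\cN)\leq\non(\cN)$, and $(p,x)\mapsto\pi_p(x)$ is not a Borel map.
\end{proposition}

\begin{proof}
For $0<h<1$ put
\[
m_{p,h}=\tfrac13P_{h/3-p}+\tfrac23P_{-2h/3-p},\qquad N_p=\{h:\ m_{p,h}\pi_p\neq m_{p,h}\}.
\]
By (a), for bounded Borel functions $F$ and $g$,
\[
\int F\,g(H_p)\,d\mu=\int_0^1g(h)\Bigl(\int F\,dm_{p,h}\Bigr)dh.
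\]
The left side vanishes when $F=1_A-\pi_p(\cdot,A)$. Letting $A$ run through a countable generating algebra, we see that $N_p$ is null.

Let $p\in I=(0,\frac16)$ and $q\in I'=(\frac12,\frac23)$, and put $h=3(q-p)-1\in(0,1)$. The points $\theta=h/3-p$ and $\theta'=-2h/3-p$ of $\TT$ are distinct, and
\[
(1-h)/3-q=\theta',\qquad-2(1-h)/3-q=\theta\pmod1.
\]
Hence $\theta$ and $\theta'$ satisfy the hypothesis of (b), and
\[
m_{p,h}=\tfrac13P_\theta+\tfrac23P_{\theta'},\qquad m_{q,1-h}=\tfrac23P_\theta+\tfrac13P_{\theta'}.
\]
We claim that
\begin{equation}\label{either}
h\in N_p\quad\text{or}\quad1-h\in N_q.
\end{equation}
Otherwise, compatibility makes both mixtures invariant under the kernel $\pi$ of $\cB_p\vee\cB_q$. By linearity, $P_\theta$ and $P_{\theta'}$ are then invariant too. Choose $A$ with $P_\theta(A)=1$ and $P_{\theta'}(A)=0$. The $\cB_p\vee\cB_q$-measurable function $\pi(\cdot,A)$ is almost surely $1$ under $P_\theta$ and almost surely $0$ under $P_{\theta'}$. This contradicts (b).

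Now consider
\[
Z=\{(p,q)\in I\times I':\ 3(q-p)-1\in N_p\}.
\]
For each $p$, the set of $q$ with $(p,q)\in Z$ is null. By \eqref{either}, for each $q$ the set of $p$ with $(p,q)\notin Z$ is null. By Fubini's theorem $Z$ is not Borel, whereas it would be if $\pi_p(x)$ were Borel in $(p,x)$.

Finally, take a non-null set $Y\subseteq I$ of size $\non(\cN)$. For each $q\in I'$ there is $p\in Y$ with $(p,q)\in Z$. Thus $I'$ is covered by $\non(\cN)$ null sets.
\end{proof}

The last step is the familiar argument for Freiling's symmetry axiom for null sets \cite{Fr}. Note that properness was not used. We now give two examples.

\begin{lemma}\label{coins}
There is a stationary measure on $\{0,1\}^{\ZZ^d}\subseteq\RR^{\ZZ^d}$ which hides a rotation from $\sigma$-fields $\cF_{J_p}$, where $p\mapsto J_p$ is a Borel map into the subsets of $\ZZ^d$.
\end{lemma}

\begin{proof}
Fix an irrational $\alpha$. Under $P_\theta$, let the coordinates be independent, with
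\[
P_\theta(x_v=1)=\tfrac13\bigl(1+f(\theta+v_1\alpha)\bigr).
\]
The mixture $\int P_\theta\,d\theta$ is stationary. Put $n_0(p)=0$, and let $n_k(p)$ be the least integer $n>n_{k-1}(p)$ with $\dist(n\alpha,p)<2^{-k}$ in $\TT$. Set $J_p=\{n_k(p)e_1:k\geq1\}$.

By the strong law of large numbers, the frequency of ones along $J_p$ is $(1+f(\theta+p))/3$, almost surely under $P_\theta$. This gives (a). It also gives pairwise singularity, since distinct translates of $f$ are distinct functions.

Under the hypothesis of (b), the success probabilities for $\theta$ and $\theta'$ differ by at most $2^{1-k}$ at the $k$th site of $J_p$, and likewise for $J_q$. They all lie in $[\frac13,\frac23]$. So the two product measures on $J_p\cup J_q$ are equivalent, with a bounded density.
\end{proof}

\begin{lemma}\label{paths}
Let $V_p=(p-4,p+4)\setminus\{p\}$ and $\cB_p=\cF_{\RR\setminus V_p}$. There are a stationary probability measure $\mu$ on $C(\RR)$ and an event $G\in\bigcap_{0<p<1}\cB_p$ of positive probability such that $\mu(\cdot\mid G)$ hides a rotation from $(\cB_p)$.
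\end{lemma}

\begin{proof}
Take $U$ uniform on $[-4,0)$ and $\theta_k$, $k\in\ZZ$, uniform on $\TT$, all independent. Put $g(t)=\min(1,\dist(t,4\ZZ))$, and let $\mu$ be the law of the stationary continuous process
\[
x(t)=g(t-U)\bigl(1+f(\theta_k+t)\bigr),\qquad U+4k\leq t<U+4k+4.
\]
Its zero set is $U+4\ZZ$. Let $G$ be the event that $x$ has a zero in $[6,7]$, which means that $U\in[-2,-1]$. Let $P_\theta$ be the law of the process given $G$ and $\theta_0=\theta$.

Under $P_\theta$ we have $x(t)=1+f(\theta+t)$ on $[0,1]$. This gives (a) and pairwise singularity. Moreover, $\theta$ affects the path only inside $[-2,3]$, and the only points of this interval outside $V_p\cap V_q$ are $p$ and $q$. So the two measures in (b) agree on $\cB_p\vee\cB_q$.
\end{proof}

\begin{proposition}\label{negative}
The measure of Lemma \ref{coins} has no global specification for which $\Gamma_V(x)$ is Borel in $(V,x)$. The measure of Lemma \ref{paths} has no translation covariant compatible family indexed by the bounded open sets. If $\non(\cN)<\cov(\cN)$, then {\rm(i)}, {\rm(ii)} and {\rm(iii)} of Theorem \ref{indep} fail.
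\end{proposition}

\begin{proof}
In both examples, $\cB_p\vee\cB_q$ is countably generated and belongs to an admissible volume, namely $\ZZ^d\setminus(J_p\cup J_q)$ or $V_p\cap V_q$. In the second example, a kernel for this $\sigma$-field which conditions $\mu$ also conditions $\mu(\cdot\mid G)$. The first and third claims now follow from Proposition \ref{obstruct}.

For the second claim, let $T_p$ be translation of paths by $p$. Since $V_p=V_0+p$, covariance gives $\pi_{V_p}(x,A)=\pi_{V_0}(T_{-p}x,T_{-p}A)$. This is Borel in $(p,x)$, which Proposition \ref{obstruct} forbids.
\end{proof}

\section{Building specifications}

It remains to establish the existence result.

\begin{proposition}\label{aleph}
Let $\mu$ be a probability measure on a standard Borel space. Every set of at most $\aleph_1$ countably generated sub-$\sigma$-fields carries a partial specification for $\mu$.
\end{proposition}

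Together with Proposition \ref{negative}, this proves Theorem \ref{indep}. There are at most $2^{\aleph_0}$ countably generated sub-$\sigma$-fields, so under the continuum hypothesis the proposition applies to all of them at once. This gives (ii) directly, and (iii) by Remark \ref{fill}, $2^\circ$. For (i), choose a real number $*$ which is not an atom of any one-site marginal, and apply Remark \ref{fill}, $3^\circ$.

The kernels will be chosen by transfinite induction, as in the lifting theorem of von Neumann and Stone \cite{NS}. A new kernel has to condition all the values of the earlier kernels below it. Its own values have to be conditioned by the earlier kernels above it. Our first lemma takes care of the former requirement. It is a version for kernels of Burkholder's results on countably generated sufficient $\sigma$-fields \cite{Bu}.

We give $X$ a compact metric topology generating $\cF$, and write $P(X)$ for the space of probability measures with the weak topology.

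\begin{lemma}\label{below}
Let $\cA_1\subseteq\cA_2\subseteq\dots\subseteq\cB$, with $\cB$ countably generated, and let $\pi_n$ be an $\cA_n$-kernel. There is a probability $\cB$-kernel $q$ which conditions every $\nu$ that is conditioned by $\pi_n$ for all large $n$.
\end{lemma}

\begin{proof}
In this proof, a weak limit which is undefined or is not a probability measure is replaced by a fixed element of $P(X)$.

Put $\kappa(x)=\lim_n\pi_n(x)$. Choose increasing finite partitions generating $\cB$, let $R_k(x)$ be the cell of $x$ in the $k$th partition, and put
\[
\Delta(\rho,x)=\lim_k\rho(\cdot\mid R_k(x)),\qquad\rho\in P(X).
\]
The map $\Delta$ is measurable for the product of the Borel field of $P(X)$ with $\cB$. Apply the martingale convergence theorem to a countable dense set of continuous functions. It shows that the $\cB$-kernel $\Delta(\rho,\cdot)$ conditions $\rho$ for every $\rho$, and that the $\bigvee_n\cA_n$-kernel $\kappa$ conditions every $\nu$ as in the statement.

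Set $q(x)=\Delta(\kappa(x),x)$, and fix such a $\nu$. For $\nu$-almost every $y$, the measure $\kappa(y)$ is carried by $\{x:\kappa(x)=\kappa(y)\}$. On this set $q=\Delta(\kappa(y),\cdot)$, so $q$ conditions $\kappa(y)$. Since $\nu=\int\kappa(y)\,\nu(dy)$, integrating \eqref{cond} shows that $q$ conditions $\nu$.
\end{proof}

The latter requirement will be met by discarding boundary conditions, using the observation which underlies the countable case \cite{Go1,Pr2,So}.

\begin{lemma}\label{above}
Let $\cB\subseteq\cC$, with $\cC$ countably generated. Let $q$ be a probability $\cB$-kernel and $\pi$ a $\cC$-kernel. The measures conditioned by $\pi$ form a Borel subset of $P(X)$. If both $q$ and $\pi$ condition $\nu$, then $\pi$ conditions $q(x)$ for $\nu$-almost every $x$.
\end{lemma}

\begin{proof}
Let $A$ and $C$ run through countable algebras generating $\cF$ and $\cC$. A measure is conditioned by $\pi$ exactly when it annihilates the countably many functions $1_C(1_A-\pi(\cdot,A))$. This gives the first claim. Under $\nu$, these functions have conditional expectation zero given $\cC$, and hence also given $\cB$. This gives the second.
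\end{proof}

\begin{proof}[Proof of Proposition \ref{aleph}]
We may assume that the given set contains the trivial $\sigma$-field and is closed under finite joins. Write it as the union of a continuous increasing chain $(\fL_\xi)_{\xi<\omega_1}$ of countable sets closed under finite joins, where $\fL_0$ consists of the trivial $\sigma$-field. On $\fL_0$ take the constant kernel $\mu$. Every partial specification extending this one is a family for $\mu$.

Compatibility involves only two kernels at a time, so nothing needs to be done at limit stages. It therefore suffices to extend a partial specification $(\pi_\cA)$ from $\fL=\fL_\xi$ to $\fL'=\fL_{\xi+1}$.

\step{1} \emph{Provisional kernels.} For $\cB\in\fL$ put $q_\cB=\pi_\cB$. For $\cB\in\fL'\setminus\fL$, the members of $\fL$ contained in $\cB$ form a countable directed set. Choose a cofinal increasing sequence in it, and let $q_\cB$ be the kernel given by Lemma \ref{below}. For $\cB\in\fL'$ define
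\[
G(\cB)=\{\nu\in P(X):\ q_\cC\text{ conditions }\nu\text{ for all }\cC\in\fL'\text{ with }\cC\supseteq\cB\}.
\]
These sets are Borel by Lemma \ref{above}, and they increase with $\cB$. We claim that
\begin{equation}\label{values}
\pi_\cA(x)\in G(\cA)\qquad\text{whenever }\pi_\cA(x)\neq0
\end{equation}
for $\cA\in\fL$. Let $\cC\supseteq\cA$. If $\cC\in\fL$, then $q_\cC$ conditions $\pi_\cA(x)$ by compatibility and properness. If $\cC\notin\fL$, the sequence chosen for $\cC$ eventually lies above $\cA$, and Lemma \ref{below} applies.

\step{2} \emph{Discarding boundary conditions.} For $\cB\in\fL'\setminus\fL$ put
\[
D_\cB=\{x:\ q_\cB\text{ is proper at }x\text{ and }q_\cB(x)\in G(\cB)\},\qquad\pi_\cB=1_{D_\cB}\,q_\cB.
\]
Properness at $x$ means that $q_\cB(x,B)=1_B(x)$ for all $B$ in a countable algebra generating $\cB$. Hence $D_\cB\in\cB$. So $\pi_\cB$ is a proper $\cB$-kernel with values of mass zero or one, and \eqref{values} now holds for every $\cA\in\fL'$.

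If $\nu\in G(\cB)$, then $\nu(D_\cB)=1$, by Lemma \ref{above} applied to the countably many $\cC\supseteq\cB$ in $\fL'$. Thus $\pi_\cB$ conditions every member of $G(\cB)$. For $\cB\in\fL$ this holds by definition.

\step{3} \emph{Compatibility.} Let $\cA\subseteq\cB$ in $\fL'$, and suppose that $\pi_\cA(x)\neq0$. By \eqref{values} we have $\pi_\cA(x)\in G(\cA)\subseteq G(\cB)$. So $\pi_\cB$ conditions $\pi_\cA(x)$, and therefore $\pi_\cA\pi_\cB=\pi_\cA$.
\end{proof}

\begin{remark}
The cardinal $\aleph_1$ in Proposition \ref{aleph} cannot be improved in ZFC. In the random real model, the example of Lemma \ref{coins} involves only $\aleph_2$ $\sigma$-fields. Proposition \ref{negative} also shows that a non-constructive argument is unavoidable: no procedure which is Borel in the volume and the boundary condition, such as taking limits of finite volume kernels, can work for all measures.
\end{remark}

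\begin{remark}
One case is not decided here. Let $E$ be finite with at least two elements. The statement that every measure on $E^{\ZZ^d}$ has a global specification is not provable in ZFC, by Lemma \ref{coins} and Proposition \ref{obstruct}. Under the continuum hypothesis we obtain a partial specification in all volumes, and a global specification once a single unused symbol is added to $E$. We do not know whether that symbol can be dispensed with.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ai} M.~Aizenman, \emph{Translation invariance and instability of phase coexistence in the two dimensional Ising system}, Comm. Math. Phys. \textbf{73} (1980), 83--94.

\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah, \emph{Set theory: On the structure of the real line}, A~K~Peters, 1995.

\bibitem{BD} D.~Blackwell and L.~E. Dubins, \emph{On existence and non-existence of proper, regular, conditional distributions}, Ann. Probab. \textbf{3} (1975), 741--752.

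\bibitem{Bu} D.~L. Burkholder, \emph{Sufficiency in the undominated case}, Ann. Math. Statist. \textbf{32} (1961), 1191--1200.

\bibitem{EFS} A.~C.~D. van Enter, R.~Fern\'andez and A.~D. Sokal, \emph{Regularity properties and pathologies of position-space renormalization-group transformations}, J. Statist. Phys. \textbf{72} (1993), 879--1167.

\bibitem{FM} R.~Fern\'andez and G.~Maillard, \emph{Chains with complete connections and one-dimensional Gibbs measures}, Electron. J. Probab. \textbf{9} (2004), 145--176.

\bibitem{FP} R.~Fern\'andez and C.-E. Pfister, \emph{Global specifications and nonquasilocality of projections of Gibbs measures}, Ann. Probab. \textbf{25} (1997), 1284--1315.

\bibitem{Fo} H.~F\"ollmer, \emph{On the global Markov property}, Quantum fields -- algebras, processes (L.~Streit, ed.), Springer, 1980, 293--302.

\bibitem{Fr} C.~Freiling, \emph{Axioms of symmetry: throwing darts at the real number line}, J. Symbolic Logic \textbf{51} (1986), 190--200.

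\bibitem{Ge} H.-O. Georgii, \emph{Gibbs measures and phase transitions}, 2nd ed., de Gruyter, 2011.

\bibitem{Go1} S.~Goldstein, \emph{A note on specifications}, Z. Wahrsch. Verw. Gebiete \textbf{46} (1978), 45--51.

\bibitem{Go2} S.~Goldstein, \emph{Remarks on the global Markov property}, Comm. Math. Phys. \textbf{74} (1980), 223--234.

\bibitem{Hi} Y.~Higuchi, \emph{On the absence of non-translation invariant Gibbs states for the two-dimensional Ising model}, Random fields (Esztergom, 1979), North-Holland, 1981, 517--534.

\bibitem{Is} R.~B. Israel, \emph{Some examples concerning the global Markov property}, Comm. Math. Phys. \textbf{105} (1986), 669--673.

\bibitem{Ku} S.~E. Kuznetsov, \emph{Specifications and a stopping theorem for random fields}, Teor. Veroyatnost. i Primenen. \textbf{29} (1984), 65--78.

\bibitem{LN} A.~Le Ny, \emph{Parsimonious description of generalized Gibbs measures: decimation of the 2d-Ising model}, arXiv:1303.2380.

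\bibitem{NS} J.~von Neumann and M.~H. Stone, \emph{The determination of representative elements in the residual classes of a Boolean algebra}, Fund. Math. \textbf{25} (1935), 353--378.

\bibitem{Pr1} C.~Preston, \emph{Random fields}, Lecture Notes in Math. 534, Springer, 1976.

\bibitem{Pr2} C.~Preston, \emph{Construction of specifications}, Quantum fields -- algebras, processes (L.~Streit, ed.), Springer, 1980, 269--292.

\bibitem{So} A.~D. Sokal, \emph{Existence of compatible families of proper regular conditional probabilities}, Z. Wahrsch. Verw. Gebiete \textbf{56} (1981), 537--548.

\bibitem{vW} H.~von Weizs\"acker, \emph{A simple example concerning the global Markov property of lattice random fields}, 8th Winter School on Abstract Analysis, Prague, 1980.

\end{thebibliography}

\end{document}
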